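\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathbf W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\dv}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Fr\'echet spaces of Sato's hyperfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The problem of passing to the limit in a sum of hyperfunction boundary
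values is solved for convex wedges with a common edge. The relations between
the boundary values are shown to form a closed subspace if the cones of the
wedges intersect pairwise, and a dense subspace otherwise. In the first case,
the sums of boundary values form a nuclear Fr\'echet space dual to an explicit
test space, even when the cones have no common point. Microlocally, the
condition means that opposite covectors are excluded from the analytic wave
front set. A H\"older estimate for unique continuation is obtained, and the
cones for which Boman's vanishing theorem extends to hyperfunctions are
determined. The proofs rest on a description of all smooth functions on
$\R^n\setminus\{0\}$ that are restrictions of indicators of entire functions
of exponential type.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A hyperfunction is a finite sum of boundary values of functions holomorphic
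in wedges, and the functions holomorphic in a wedge form a Fr\'echet space.
This does not yield a useful topology on hyperfunctions, because relations
between boundary values can be destroyed by a passage to the limit. For
instance, Runge's theorem gives polynomials tending to $1$ in the upper
half-plane and to $0$ in the lower one. Thus defining functions of the zero
hyperfunction converge to a defining function of the constant $1$. We
determine exactly for which systems of wedges this can happen.

Let the wedges be built on open convex cones $V_1,\ldots,V_m\subset\R^n$. Two
cases are familiar. If the cones have a common point, then the holomorphic
functions can be added before taking the boundary value, and the relations
are closed. If two of the cones are disjoint, then the above example applies.
For $n\geq2$, there is a third possibility: the cones may intersect pairwise
without having a common point, as do three half-planes whose inner normals
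are $120^\circ$ apart. Pairwise intersection corresponds to the condition
\begin{equation}\label{WF}
WF_A(u)\cap(-WF_A(u))=\varnothing
\end{equation}
on the analytic wave front set, where the minus sign acts on covectors.
Hyperfunctions satisfying~\eqref{WF} are known to have the unique
continuation property~\cite{SKK,H1,Kaneko}, although in general they are not
boundary values from any single wedge.

The closest earlier results are due to Smirnov~\cite{Smirnov}, who worked
with entire tubes on the Fourier transform side. He associated with a closed
cone $K$ the space $S^0_1(K)$ of entire functions of exponential type that
decrease exponentially near $K$. He proved that this space is nonzero if
$K\setminus\{0\}$ lies in an open half-space. He also proved that if $K$
contains a line, then $S^0_1(K)=0$ and the corresponding space of Fourier
transforms of hyperfunctions has the trivial topology. These are the two
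familiar cases. To our knowledge, the third one has remained undecided, both
globally and locally, although we have not seen it stated as a conjecture.

We prove that the relations are closed in the third case as well. A
continuous linear form on the sums of boundary values must be an analytic
functional carried by every one of the wedges, so the first difficulty is to
find such a functional when there is no common point at which to place a
$\delta$-function. In one variable, all convex carriers of a nonzero
functional have a common point by P\'olya's theorem. In several variables, a
smallest convex carrier need not exist~\cite{M1,K1}. We show that much more
is true: finitely many convex tubes carry a common nonzero functional as soon
as they intersect pairwise. This follows from a result of independent
interest. A smooth homogeneous function $\varphi$ on $\R^n\setminus\{0\}$ is
the restriction of the indicator of an entire function of exponential type if
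and only if $\varphi(\xi)+\varphi(-\xi)\geq0$. No convexity is required.

The second difficulty is to show that these functionals separate
hyperfunctions. We convolve a hyperfunction with the dilates of one of them,
treat the dilation parameter as a new variable, and apply Holmgren's theorem.
The same construction gives a H\"older estimate for unique continuation. It
also bears on Boman's theorem~\cite{Boman}, by which a distribution that is
flat on an analytic submanifold vanishes near it, provided that its analytic
wave front set avoids the conormal bundle. An example of Sato
(see~\cite{Kaneko}) shows that this theorem is false for hyperfunctions. We
prove that opposite tangential covectors are the only cause of this failure.

Section~\ref{s2} collects the known facts that we use. Section~\ref{s3}
introduces the spaces of boundary values and states the main results.
Indicators and carriers are treated in Section~\ref{s4}. The closedness of
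the relations and the H\"older estimate are proved in Section~\ref{s5}, and
the vanishing theorem in Section~\ref{s6}. Section~\ref{s7} comments on the
scope of the results. A plane wave expansion needed in Section~\ref{s4} is
derived in Appendix~\ref{app}.

\section{Boundary values, carriers, and indicators}\label{s2}

We write $z=x+iy$ and $\zeta=\xi+i\eta$ for points of $\C^n$ and use the
Euclidean norm. All cones are nonempty and have their vertex at the origin.
The dual of a cone $V$ is
$V^\circ=\{\xi: \xi\cdot y\geq0\text{ for all }y\in V\}$. Given an open set
$U\subset\R^n$, an open convex cone $V$, and $0<r\leq\infty$, we define the
wedge
\[
W(U,V,r)=\{x+iy: x\in U,\ y\in V,\ |y|<r\}.
\]
The boundary value operator $b_V$ maps $\cO(W(U,V,r))$ linearly into the space
$\cB(U)$ of hyperfunctions on $U$. It commutes with differentiation and with
shrinking the wedge, and $WF_A(b_Vf)\subset U\times V^\circ$. If $f$ extends
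holomorphically to a neighborhood of a point of $U$, then $b_Vf$ coincides
with this extension near that point. The next three theorems can be found
in~\cite[Chapter~3]{Kaneko} and~\cite[Chapters~8 and~9]{H1}. The second one is
Martineau's edge of the wedge theorem~\cite{M3}.

\begin{thm}\label{tdec}
Let $u$ be a hyperfunction near $x_0$. If the fiber of $WF_A(u)$ over $x_0$
lies in $\bigcup_{j=1}^m\inter V_j^\circ$, then $u=\sum_j b_{V_j}f_j$ on a ball
$U$ centered at $x_0$, where $f_j\in\cO(W(U,V_j,r))$ for some $r>0$.
\end{thm}

\begin{thm}\label{teow}
Let $f_j\in\cO(W(U,V_j,r))$, and let $\sum_j b_{V_j}f_j=0$ near $x_0\in U$. Let
$V_j'$ be open convex cones with $\overline{V_j'}\setminus\{0\}\subset V_j$.
Then there are a ball $U'$ centered at $x_0$, a number $r'>0$, and functions
$f_{jk}=-f_{kj}\in\cO(W(U',V_j'+V_k',r'))$ such that $f_j=\sum_k f_{jk}$ on
$W(U',V_j',r')$.
\end{thm}

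\begin{thm}\label{thol}
Let $G=\sum_j b_{\tilde V_j}G_j$ be a hyperfunction of
$(x,t)\in\R^n\times\R^p$, defined on a product of balls. Suppose that all the
sets $V_j=\{y:(y,0)\in\tilde V_j\}$ are nonempty. Then the following hold.
\begin{enumerate}
\item[(a)] $WF_A(G)$ contains no covectors of the form $(0,\tau)$. The trace of
$G$ at a fixed real $t$ depends only on $G$ and equals
$\sum_j b_{V_j}G_j(\cdot,t)$.
\item[(b)] \textup{(Holmgren's theorem.)} If $p=1$ and $G=0$ for $t<0$, then
$G$ vanishes in a neighborhood of the hyperplane $t=0$.
\end{enumerate}
\end{thm}

An analytic functional is a continuous linear form $\mu$ on $\cO(\C^n)$. It is
carried by a compact set $L$ if it is continuous with respect to the supremum
norm over every neighborhood of $L$. It is carried by an open convex set $W$
if it is carried by a compact subset of $W$. Polynomials are dense in
$\cO(W)$, and hence the functionals carried by $W$ constitute the dual space
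$\cO'(W)$. Each of them is represented by a complex measure on a compact
subset of $W$.

The regularized indicator of an entire function $F$ of exponential type is
\[
h_F(\zeta)=\limsup_{\zeta'\to\zeta}\ \limsup_{\lambda\to+\infty}\
\lambda^{-1}\log|F(\lambda\zeta')|.
\]
By a homogeneous function we always mean a positively homogeneous function of
degree one. We need the indicator theorem of Kiselman~\cite{K2} and
Martineau~\cite{M2}, and the P\'olya--Ehrenpreis--Martineau
theorem~\cite[Theorem~4.5.3]{H2} in the form that it takes when combined with
Hartogs' lemma.

\begin{thm}\label{tind}
Every homogeneous plurisubharmonic function on $\C^n$ is equal to $h_F$ for
some entire function $F$ of exponential type.
\end{thm}

\begin{thm}\label{tpem}
Let $L\subset\C^n$ be compact and convex. The transformation
$\hat\mu(\zeta)=\dv{\mu}{e^{-iz\cdot\zeta}}$ is injective on analytic
functionals. It maps those carried by $L$ onto the entire functions $F$ of
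exponential type such that
\[
h_F(\xi+i\eta)\leq\max_{x+iy\in L}(x\cdot\eta+y\cdot\xi).
\]
\end{thm}

The following restriction on indicators comes from one variable.

\begin{lem}\label{lnec}
If $F\not\equiv0$ is an entire function of exponential type, then
$h_F(\xi)+h_F(-\xi)\geq0$ for all $\xi\in\R^n$.
\end{lem}

\begin{proof}
By upper semicontinuity, the real points $\xi$ at which the inequality fails
form an open set. For such a point, the indicator diagram of the function
$\tau\mapsto F(\tau\xi)$ would have negative width in one direction, so this
function vanishes identically. Since $F$ cannot vanish on a nonempty open
subset of $\R^n$, there are no such points.
\end{proof}

\section{Spaces of boundary values and statements of the results}\label{s3}

Fix a nonempty open convex set $U\subset\R^n$, a number $0<r\leq\infty$, and
open convex cones $V_1,\ldots,V_m$. Let $W_j=W(U,V_j,r)$ and
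$\W=(W_1,\ldots,W_m)$. On the Fr\'echet space
$\cO(\W)=\bigoplus_j\cO(W_j)$, we consider the operator
\[
b\colon\cO(\W)\to\cB(U),\qquad b(f)=\sum_{j=1}^m b_{V_j}f_j.
\]

\begin{defn}\label{d1}
The kernel $\cN(\W)$ of $b$ is called the space of \emph{relations}. Its
subspace $\cN_0$ consists of all $m$-tuples of polynomials with zero sum. The
image of $b$, endowed with the quotient topology, is denoted by $\cB(\W)$.
The \emph{test space} $\cT(\W)$ consists of the analytic functionals carried by
each of the wedges $W_j$.
\end{defn}

For $\mu\in\cT(\W)$ and $f\in\cO(\W)$, we set
$\dv{\mu}{f}=\sum_j\dv{\mu}{f_j}$. In this way, $\cT(\W)$ becomes a subspace of
the strong dual of $\cO(\W)$, and we give it the induced topology. Our main
result is the following alternative.

\begin{thm}\label{tmain}
\textup{(a)} If $V_j\cap V_k\neq\varnothing$ for all $j$ and $k$, then
$\cN(\W)$ is closed and is equal to the closure of $\cN_0$. The space $\cB(\W)$
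is a nuclear Fr\'echet space, and the pairing $\dv{\mu}{f}$ identifies it with
the strong dual of $\cT(\W)$.

\textup{(b)} If two of the cones are disjoint, then $\cN(\W)$ is dense in
$\cO(\W)$, the topology of $\cB(\W)$ is trivial, and $\cT(\W)=0$.
\end{thm}

The vanishing of a hyperfunction is a local property. Hence the closedness of
the relations in~(a) holds for nonconvex $U$ as well. The topology of
$\cB(\W)$ is defined by the seminorms
\[
\|u\|_L=\inf\Bigl\{\sum_j\max_{L_j}|f_j|:\ f\in\cO(\W),\ b(f)=u\Bigr\},
\]
where $L=(L_1,\ldots,L_m)$ runs over the tuples of nonempty compact sets
$L_j\subset W_j$. In case~(a), these seminorms separate points, and the next
theorem is a quantitative form of unique continuation.

\begin{thm}\label{tthree}
Let $U'\subset U$ be nonempty, open, and convex, let $0<r'\leq r$, and let
$W_j'=W(U',V_j,r')$. For every tuple $L$ of compact sets in the wedges $W_j$,
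there are tuples $L'$ in the wedges $W_j'$ and $L''$ in the wedges $W_j$, and a
number $0<\theta<1$, such that
\[
\|u\|_L\leq\bigl\|u|_{U'}\bigr\|_{L'}^{\theta}\,\|u\|_{L''}^{1-\theta},
\qquad u\in\cB(\W).
\]
\end{thm}

We call a closed cone $K$ \emph{one-sided} if $K\cap(-K)=\{0\}$. No convexity is
assumed. By the separation theorem, the cones $V_j$ intersect pairwise if and
only if $\bigcup_jV_j^\circ$ is one-sided. The following lemma allows us to
apply Theorem~\ref{tmain} locally to any hyperfunction satisfying~\eqref{WF}.

\begin{lem}\label{lcover}
For every one-sided cone $K$, there are pairwise intersecting open convex
cones $V_1,\ldots,V_m$ such that
$K\setminus\{0\}\subset\bigcup_j\inter V_j^\circ$.
\end{lem}

\begin{proof}
We may assume that $K\neq\{0\}$. By compactness, there is an
$\alpha\in(0,\pi/6)$ such that any two unit vectors in $K$ make an angle of at
most $\pi-3\alpha$. For a unit vector $\omega\in K$, let $V_\omega$ consist of
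the nonzero vectors making an angle less than $\pi/2-\alpha$ with $\omega$.
Then $\omega\in\inter V_\omega^\circ$ and
$\omega+\omega'\in V_\omega\cap V_{\omega'}$. It remains to select a finite
subcovering.
\end{proof}

Let $M$ be a real analytic manifold and $\Gamma$ be a closed conic subset of
$T^*M\setminus0$. We say that hyperfunctions $u_\nu$ on $M$
\emph{$\Gamma$-converge} to $u$ if the following holds. For every $x_0\in M$,
every analytic chart at $x_0$, and every finite family of open convex cones
with $\Gamma_{x_0}\subset\bigcup_j\inter V_j^\circ$, there are wedges
$W(U,V_j,r)$ over a ball $U\ni x_0$ and tuples $f^\nu\to f$ in $\cO(\W)$ such
that $u_\nu=b(f^\nu)$ and $u=b(f)$ on $U$. By Theorem~\ref{tdec}, a constant
sequence with wave front set in $\Gamma$ converges in this sense.

\begin{cor}\label{climit}
If $\Gamma\cap(-\Gamma)=\varnothing$, then a sequence has at most one
$\Gamma$-limit.
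\end{cor}

\begin{proof}
Cover $\Gamma_{x_0}$ as in Lemma~\ref{lcover}. Two limits give sequences
$f^\nu\to f$ and $g^\nu\to g$ on common smaller wedges, with
$b(f^\nu-g^\nu)=0$. By Theorem~\ref{tmain}, $b(f)=b(g)$ near $x_0$.
\end{proof}

We next state the vanishing theorem. Given a closed cone $K\subset\R^n$ and an
integer $p\geq1$, let $\cB_K$ be the set of germs of hyperfunctions $u(x,t)$ at
the origin of $\R^n\times\R^p$ such that every covector $(\xi,\tau)$ of
$WF_A(u)$ over the origin satisfies $\xi\in K\setminus\{0\}$. The traces of $u$
and of its derivatives at $t=0$ are then well defined.

\begin{thm}\label{tvan}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $K$ is one-sided;
\item[(ii)] if $u\in\cB_K$ and the germs $(\partial_t^\alpha u)|_{t=0}$ vanish for
all multi-indices $\alpha$, then $u=0$.
\end{enumerate}
\end{thm}

The existence of nonzero test functionals is a consequence of two further
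results.

\begin{thm}\label{tcar}
Let $\Omega_1,\ldots,\Omega_m\subset\R^n$ be nonempty open convex sets. A
nonzero analytic functional carried by each of the tubes $\R^n+i\Omega_j$
exists if and only if the sets $\Omega_j$ intersect pairwise. In this case, it
can be chosen so that $\dv{\mu}{1}=1$.
\end{thm}

Take for $\Omega_j$ thin neighborhoods of $m$ long segments in general
position in the plane, any two of which cross. We obtain a nonzero functional
on $\C^2$ with $m$ convex carriers, no three of which have a common point.

\begin{thm}\label{treal}
Let $\varphi\in C^\infty(\R^n\setminus\{0\})$ be real and homogeneous, and set
$\varphi(0)=0$. An entire function $F$ of exponential type with $h_F=\varphi$ on
$\R^n$ exists if and only if
\begin{equation}\label{cond}
\varphi(\xi)+\varphi(-\xi)\geq0,\qquad\xi\in\R^n.
\end{equation}
In this case, $F$ can be chosen so that
$h_F(\xi+i\eta)\leq\varphi(\xi)+A|\eta|$ for some $A>0$.
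\end{thm}

\begin{cor}\label{cdecay}
An open cone $\Omega\subset\R^n\setminus\{0\}$ has the form
$\{\xi\in\R^n:h_F(\xi)<0\}$, with $F\not\equiv0$ of exponential type, if and only
if $\Omega\cap(-\Omega)=\varnothing$.
\end{cor}

\begin{proof}
The necessity follows from Lemma~\ref{lnec}. For the sufficiency, choose a
homogeneous function $\psi\geq0$ that is smooth outside the origin and positive
exactly on $\Omega$. Then apply Theorem~\ref{treal} to
$\varphi(\xi)=\psi(-\xi)-\psi(\xi)$.
\end{proof}

A one-sided cone $K$, with the origin removed, lies in such a cone $\Omega$.
In view of the bound on $h_F$ in Theorem~\ref{treal}, the space $S^0_1(K)$
of~\cite{Smirnov} is therefore nonzero for every one-sided $K$.

\begin{rem}\label{rgamma}
The simplest example is explicit. Let $\ell_1=\zeta_1$, $\ell_2=\zeta_2$, and
$\ell_3=-\zeta_1-\zeta_2$. By Stirling's formula, the function
$F=\prod_{j=1}^3 1/\Gamma(1+\ell_j)$, where $\Gamma$ is Euler's function, has
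exponential type. On the real plane, its growth is bounded by the odd function
$-\sum_j\ell_j\log|\ell_j|$. Thus $F$ decreases exponentially in the three
sectors where two of the forms $\ell_j$ are negative. These sectors do not lie
in a half-plane.
\end{rem}

\section{Indicators on the real subspace}\label{s4}

We start with odd functions, for which~\eqref{cond} is an equality. They admit
an expansion in plane waves of the classical type (cf.~\cite{GS}). Below,
$\mathbb S$ is the unit sphere in $\R^n$, and $k(t)=t\log|t|$ with $k(0)=0$.

\begin{lem}\label{lplane}
Let $\varphi\in C^\infty(\R^n\setminus\{0\})$ be real, odd, and homogeneous. Then
there are $c\in\R^n$ and a real continuous function $g$ on $\mathbb S$ such that
\begin{equation}\label{plane}
\varphi(\xi)=c\cdot\xi+\int_{\mathbb S}g(\omega)\,k(\omega\cdot\xi)\,d\omega,
\qquad\int_{\mathbb S}g(\omega)\,\omega\,d\omega=0.
\end{equation}
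\end{lem}

The proof is given in Appendix~\ref{app}. The point of the expansion is that
both $k$ and $-k$ have subharmonic extensions with a bounded normal
derivative. Adding a multiple of $|\im\tau|$ to a harmonic extension is a
standard step in Beurling--Malliavin theory. Cohen~\cite{Cohen} developed it
in several variables for weights satisfying an integrability condition along
lines.

\begin{lem}\label{lsub}
There are continuous subharmonic functions $p_+$ and $p_-$ on $\C$ such that,
for all $\tau=t+is$ and $\lambda>0$,
\begin{gather}
\pm k(t)\leq p_\pm(\tau)\leq\pm k(t)+\pi|s|,\label{p1}\\
p_\pm(\lambda\tau)=\lambda p_\pm(\tau)\pm(\lambda\log\lambda)\,t.\label{p2}
\end{gather}
\end{lem}

\begin{proof}
Set $q(t+is)=t\log|t+is|+|s|\arctan(t/|s|)$ for $s\neq0$, and $q(t)=k(t)$. This
function is continuous and even in $s$. For $s>0$, it is equal to
$\re(\tau\log(-i\tau))$, so it is harmonic, and
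$\partial q/\partial s=\arctan(t/s)$. Let $p_\pm=\pm q+\pi|s|/2$. Then
$0\leq\partial p_\pm/\partial s\leq\pi$ for $s>0$, which gives~\eqref{p1}.
Relation~\eqref{p2} is immediate.

The functions $p_\pm$ are harmonic off the real axis. Near a real point
$t\neq0$, they are smooth up to the axis from either side, and the jump of the
normal derivative is nonnegative. Hence they are subharmonic in
$\C\setminus\{0\}$. Being continuous, they are subharmonic in $\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{treal}]
The necessity of~\eqref{cond} is Lemma~\ref{lnec}. To prove the sufficiency,
first let $\varphi$ be odd. Take $c$ and $g$ from Lemma~\ref{lplane}, let
$g_\pm=\max(\pm g,0)$, and set
\begin{equation}\label{Phi}
\Phi(\zeta)=c\cdot\xi+\int_{\mathbb S}
\bigl[g_+(\omega)\,p_+(\omega\cdot\zeta)+g_-(\omega)\,p_-(\omega\cdot\zeta)\bigr]
\,d\omega.
\end{equation}
This function is continuous and plurisubharmonic. By~\eqref{p2} and the second
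equality in~\eqref{plane},
\[
\Phi(\lambda\zeta)-\lambda\Phi(\zeta)=
\lambda\log\lambda\int_{\mathbb S}g(\omega)\,\omega\cdot\xi\,d\omega=0,
\]
so $\Phi$ is homogeneous. By~\eqref{p1} and the first equality
in~\eqref{plane},
\begin{equation}\label{Phi1}
\varphi(\xi)\leq\Phi(\xi+i\eta)\leq\varphi(\xi)+
\pi|\eta|\int_{\mathbb S}|g|\,d\omega.
\end{equation}

Now let $\varphi$ be any function satisfying~\eqref{cond}, with odd part
$\varphi_o$ and even part $\varphi_e\geq0$. For $a\in\mathbb S$, the function
\[
\varphi_a(\xi)=\varphi_o(\xi)+\varphi_e(\xi)\,\frac{a\cdot\xi}{|\xi|}
\]
is odd, homogeneous, and smooth outside the origin, and
$\max_a\varphi_a=\varphi$. Since $\varphi_a$ depends affinely on $a$, its data
$c$ and $g$ in~\eqref{plane} can be chosen to depend affinely on $a$. The
corresponding functions $\Phi_a(\zeta)$ given by~\eqref{Phi} are then jointly
continuous in $(a,\zeta)$. Therefore $\Phi=\max_a\Phi_a$ is continuous,
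homogeneous, and plurisubharmonic. By~\eqref{Phi1}, it equals $\varphi$ on
$\R^n$ and does not exceed $\varphi(\xi)+A|\eta|$ for some $A$.
Theorem~\ref{tind} provides $F$ with $h_F=\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tcar}]
For a compact convex set $Q\subset\R^n$, let $H_Q(\xi)=\max_{y\in Q}y\cdot\xi$.
Suppose that $\Omega_j\cap\Omega_k=\varnothing$ and that $\mu$ is carried by both
tubes. By Theorem~\ref{tpem}, there are compact convex sets
$Q_j\subset\Omega_j$ and $Q_k\subset\Omega_k$ such that
$h_{\hat\mu}\leq\min(H_{Q_j},H_{Q_k})$ on $\R^n$. These sets are strictly
separated, that is, $H_{Q_j}(\xi)+H_{Q_k}(-\xi)<0$ for some $\xi$. Hence $\mu=0$
by Lemma~\ref{lnec}.

Conversely, suppose that the sets $\Omega_j$ intersect pairwise. Choose
$\rho>0$ and compact convex sets $Q_j\subset\Omega_j$ such that each
intersection $Q_j\cap Q_k$ contains a ball of radius $\rho$. Then
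$H_{Q_j}(\xi)+H_{Q_k}(-\xi)\geq2\rho|\xi|$ for all $j$ and $k$. Consequently, the
continuous homogeneous function $H=\min_jH_{Q_j}$ satisfies
\[
\tfrac12\bigl(H(\xi)-H(-\xi)\bigr)\leq H(\xi)-\rho|\xi|.
\]
Approximate the left-hand side on $\mathbb S$, within $\rho$, by a smooth odd
function, and extend the latter homogeneously. We obtain an odd function
$\varphi\leq H$ to which Theorem~\ref{treal} applies. Thus there is an
$F\not\equiv0$ with
\[
h_F(\xi+i\eta)\leq H_{Q_j}(\xi)+A|\eta|,\qquad j=1,\ldots,m.
\]
By Theorem~\ref{tpem}, $F=\hat\mu$, where $\mu$ is carried by each of the sets
$\{|x|\leq A\}+iQ_j$. If $F(\zeta_0)\neq0$, then the functional
$F(\zeta_0)^{-1}e^{-iz\cdot\zeta_0}\mu$ has the same carriers and takes the value
$1$ on the constant $1$.
\end{proof}

\section{Closedness of the space of relations}\label{s5}

We first show that test functionals annihilate relations. No assumption on
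the cones is needed for this.

\begin{lem}\label{lann}
Let $f\in\cO(\W)$ and $\mu\in\cT(\W)$. If $b(f)$ vanishes near a point
$x_0\in U$, then $\dv{\mu}{f}=0$.
\end{lem}

\begin{proof}
Represent $\mu$ by measures $\mu_j$ on compact sets $L_j\subset W_j$. The convex
open set $W_j$ contains $x_0$ in its closure. Hence the sets
$L_j^\lambda=x_0+\lambda(L_j-x_0)$ lie in $W_j$ for $0<\lambda\leq1$, and the
function
\begin{equation}\label{gamma}
\gamma(\lambda)=\sum_j\int f_j\bigl(x_0+\lambda(a-x_0)\bigr)\,d\mu_j(a)
\end{equation}
is holomorphic in a complex neighborhood of $(0,1]$. Since
$\gamma(1)=\dv{\mu}{f}$, it suffices to prove that $\gamma(\lambda)=0$ for small
$\lambda>0$.

Apply Theorem~\ref{teow} with cones $V_j'$ containing the compact sets
$\im L_j$. For small $\lambda$, we have $L_j^\lambda\subset W(U',V_j',r')$ for all
$j$, and therefore
\[
\gamma(\lambda)=\sum_{j<k}\int f_{jk}\bigl(x_0+\lambda(a-x_0)\bigr)\,
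d(\mu_j-\mu_k)(a).
\]
The measure $\mu_j-\mu_k$ annihilates polynomials. The function $f_{jk}$ is a
locally uniform limit of polynomials on the convex domain
$W(U',V_j'+V_k',r')$, which contains $L_j^\lambda\cup L_k^\lambda$. So each term
of the sum vanishes.
\end{proof}

The next lemma is the converse step. The substitution $\lambda=w^2$ in its
proof is the device used in Kataoka's theory of mild
hyperfunctions~\cite{Kataoka}. For an open convex cone $V\subset\R^n$ and a
number $C>0$, we define
\begin{equation}\label{tilde}
V(C)=\{(y,\sigma)\in\R^n\times\R^p:\dist(y,\R^n\setminus V)>C|\sigma|\}.
\end{equation}
This is an open convex cone, and its section at $\sigma=0$ is $V$.

\begin{lem}\label{linj}
Let $f\in\cO(\W)$ and $x_0\in U$. Let $\mu_j$ be complex measures on compact sets
$L_j\subset\R^n+iV_j$ such that $\int d\mu_j=1$ for all $j$. Suppose that
\begin{equation}\label{conv}
\sum_j\int f_j(x+\lambda a)\,d\mu_j(a)=0
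\end{equation}
for all $(x,\lambda)\in\R^n\times(0,\infty)$ sufficiently close to $(x_0,0)$.
Then $b(f)=0$ near $x_0$.
\end{lem}

\begin{proof}
Let $|a|\leq R$ on all the sets $L_j$. Choose $\varepsilon>0$ so small that
\begin{enumerate}
\item[(1)] $3\varepsilon R\leq1$;
\item[(2)] \eqref{conv} holds for $|x-x_0|<\varepsilon$ and
$0<\lambda<\varepsilon^2$;
\item[(3)] if $|z-x_0|<2\varepsilon$, $|w|<2\varepsilon$, and $|a|\leq R$, then
$\re(z+w^2a)\in U$ and $|\im(z+w^2a)|<r$.
\end{enumerate}
For $z=x+iy\in\C^n$ and $w=s+i\sigma\in\C$, consider the integrals
\[
G_j(z,w)=\int f_j(z+w^2a)\,d\mu_j(a).
\]
Let $\tilde U=\{|x-x_0|<\varepsilon\}\times(-\varepsilon,\varepsilon)$, and let
$\tilde V_j=V_j(1)$ be given by~\eqref{tilde} with $p=1$. If
$(z,w)\in W(\tilde U,\tilde V_j,\varepsilon)$ and $a\in L_j$, then
\[
\im(z+w^2a)=(y+e)+s^2\im a,\qquad e=2s\sigma\re a-\sigma^2\im a.
\]
Here $|e|\leq3\varepsilon R|\sigma|\leq|\sigma|$, so $y+e\in V_j$. Since
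$\im a\in V_j$ and $V_j$ is a convex cone, it follows from~(3) that
$z+w^2a\in W_j$. Thus $G_j$ is holomorphic in
$W(\tilde U,\tilde V_j,\varepsilon)$, and $G=\sum_jb_{\tilde V_j}G_j$ is a
hyperfunction on $\tilde U$.

If $(x,s)\in\tilde U$ and $s\neq0$, then $x+s^2L_j$ is a compact subset of $W_j$.
The same integral therefore extends $G_j$ holomorphically to a neighborhood of
$(x,s)$. Hence, for $s\neq0$, the hyperfunction $G$ is the analytic function
$\sum_jG_j(x,s)$, which is zero by~\eqref{conv}. By Theorem~\ref{thol}(b), $G=0$
on the whole of $\tilde U$. Since $G_j(z,0)=f_j(z)$, Theorem~\ref{thol}(a) shows
that the trace of $G$ at $s=0$ is $b(f)$. So $b(f)=0$ for
$|x-x_0|<\varepsilon$.
\end{proof}

For an analytic functional $\mu$, a point $x\in\R^n$, and $\lambda>0$, we denote
by $\mu_{x,\lambda}$ the functional
$g\mapsto\dv{\mu}{g(x+\lambda\,\cdot)}$. If $\mu$ is carried by each tube
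$\R^n+iV_j$ and $x_0\in U$, then
\begin{equation}\label{dil}
\mu_{x,\lambda}\in\cT(\W)\quad\text{for $(x,\lambda)$ sufficiently close to
$(x_0,0)$}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{tmain}]
A continuous linear form on $\cO(\W)$ is a tuple of functionals
$\mu_j\in\cO'(W_j)$. It annihilates $\cN_0$ if and only if all $\mu_j$ coincide
on polynomials, that is, if and only if it belongs to $\cT(\W)$. We have
$\cN_0\subset\cN(\W)$, and $\cT(\W)$ annihilates $\cN(\W)$ by Lemma~\ref{lann}.
Thus $\cN_0$ and $\cN(\W)$ have the same annihilator $\cT(\W)$, and the
Hahn--Banach theorem gives
\begin{equation}\label{closure}
\overline{\cN_0}=\overline{\cN(\W)}=
\{f:\dv{\mu}{f}=0\text{ for all }\mu\in\cT(\W)\}.
\end{equation}
If two cones are disjoint, then $\cT(\W)=0$ by Theorem~\ref{tcar}, and~(b)
follows.

Suppose that the cones intersect pairwise. By Theorem~\ref{tcar}, there is a
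functional $\mu$ with $\dv{\mu}{1}=1$ that is represented, for every $j$, by a
measure $\mu_j$ on a compact subset of $\R^n+iV_j$. Let $f$ belong to the
right-hand side of~\eqref{closure}, and let $x_0\in U$. By~\eqref{dil}, we have
$\dv{\mu_{x,\lambda}}{f}=0$ for $(x,\lambda)$ close to $(x_0,0)$. This is
exactly~\eqref{conv}, so $b(f)=0$ near $x_0$ by Lemma~\ref{linj}. As $x_0$ is
arbitrary, $f\in\cN(\W)$. Hence $\cN(\W)$ is closed.

It follows that $\cB(\W)$ is a quotient of a nuclear Fr\'echet space by a
closed subspace. It is therefore a nuclear Fr\'echet space, and in particular
it is reflexive. By the duality between quotients and subspaces of
Fr\'echet--Schwartz spaces~\cite{Komatsu}, its strong dual is the annihilator
$\cT(\W)$ with the induced topology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tthree}]
Fix $x_0\in U'$, and let $L_j^\lambda=x_0+\lambda(L_j-x_0)$ for $\lambda\in\C$.
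Choose $0<\lambda_0<1/2$ so small that the compact sets
$L_j'=\bigcup_{\lambda\in I}L_j^\lambda$, where $I=[\lambda_0,2\lambda_0]$, lie in
$W_j'$. Then choose a bounded convex domain $D\supset[\lambda_0,1]$ in $\C$ so
thin that the compact sets $L_j''=\bigcup_{\lambda\in\overline D}L_j^\lambda$ lie
in $W_j$. Let $\theta$ be the harmonic measure of $I$ in $D\setminus I$ at the
point $1$.

Given $u\in\cB(\W)$, take a linear form $\ell$ on $\cB(\W)$ such that
$|\ell|\leq\|\cdot\|_L$ and $\ell(u)=\|u\|_L$. The form $\ell\circ b$ is
represented by measures $\mu_j$ on $L_j$, each of total variation at most $1$.
Since it annihilates $\cN_0$, these measures define one and the same analytic
functional. For a representation $u=b(f)$, define $\gamma$ on $D$
by~\eqref{gamma}. Then $\gamma(1)=\|u\|_L$.

For $\lambda\in I$, the number $\gamma(\lambda)$ is the value at $f$ of a
functional carried by every $W_j'$. By Lemma~\ref{lann}, applied to the wedges
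$W_j'$, it can be computed from any representation of $u|_{U'}$ in these
wedges. Hence $|\gamma|\leq\|u|_{U'}\|_{L'}$ on $I$. It also follows that
$\gamma$ does not depend on the choice of $f$, first on $I$ and then on $D$.
Hence $|\gamma|\leq\|u\|_{L''}$ on $D$. The two-constants theorem gives the
required bound for $\gamma(1)$.
\end{proof}

\section{Hyperfunctions with vanishing traces}\label{s6}

This section contains the proof of Theorem~\ref{tvan}.

Suppose that $K$ is one-sided and that $u\in\cB_K$ has vanishing traces. Take
cones $V_j$ as in Lemma~\ref{lcover}. By compactness, there is a $C>0$ such that
$|\tau|<C|\xi|$ for all covectors $(\xi,\tau)$ of $WF_A(u)$ over the origin. Let
$\tilde V_j=V_j(C)$. If $\xi\in\inter V_j^\circ$ is nonzero and
$(y,\sigma)\in\tilde V_j$, then $y-C|\sigma|\xi/|\xi|\in V_j$, whence
$\xi\cdot y\geq C|\xi||\sigma|$. Therefore
\[
\{(\xi,\tau):\xi\in\inter V_j^\circ,\ |\tau|<C|\xi|\}\subset
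\inter\tilde V_j^\circ.
\]
By Theorem~\ref{tdec}, we have $u=\sum_jb_{\tilde V_j}F_j$ on a product
$U\times U_1$ of balls centered at the origin, with
$F_j\in\cO(W(U\times U_1,\tilde V_j,r))$.

Let $\mu$ and $\mu_j$ be as in the proof of Theorem~\ref{tmain}(a). For
$(x,\lambda)$ close to $(0,0)$ with $\lambda>0$, the function
\[
\psi(t)=\sum_j\int F_j(x+\lambda a,t)\,d\mu_j(a)
\]
is real analytic on $U_1$, because $(\im a,0)\in\tilde V_j$ on the support of
$\mu_j$. Its derivative $\partial^\alpha\psi(0)$ is the value of
$\mu_{x,\lambda}$ at the tuple formed by the functions
$\partial_t^\alpha F_j(\cdot,0)\in\cO(W(U,V_j,r))$. By Theorem~\ref{thol}(a), the
boundary value of this tuple is $(\partial_t^\alpha u)|_{t=0}$, which vanishes
near $x=0$. Hence $\partial^\alpha\psi(0)=0$ by~\eqref{dil} and
Lemma~\ref{lann}. The range of $(x,\lambda)$ here does not depend on $\alpha$,
so $\psi\equiv0$. We now apply Lemma~\ref{linj} in dimension $n+p$ to the cones
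$\tilde V_j$ and the measures $\mu_j\otimes\delta_0$. It shows that $u=0$ near the
origin. Thus (i) implies (ii).

For the converse, we reproduce Sato's example. If $K$ is not one-sided, we may
assume that it contains the $\xi_1$-axis. By Runge's theorem, for every
integer $l\geq2$ there is a polynomial $P_l$ in one variable such that
$|P_l(0)|\geq l^l$ and
\[
|P_l(z_1)|\leq l^{-l}\quad\text{for }|z_1|\leq l,\ |\im z_1|\geq1/l.
\]
The series $F(z,w)=\sum_lP_l(z_1)w_1^l$ converges locally uniformly on the set
$\im z_1\neq0$ in $\C^n\times\C^p$. Let $u$ be the difference of the boundary
values of $F$ from the half-spaces $y_1>0$ and $y_1<0$. Then $u\in\cB_K$. All the
traces $(\partial_t^\alpha u)|_{t=0}$ vanish, because the corresponding traces
of $F$ are polynomials.

If $u$ vanished near the origin, then Theorem~\ref{teow} would give a
holomorphic function near the origin whose Taylor coefficients with respect to
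$w_1$ at $w=0$ are the polynomials $P_l(z_1)$. This contradicts the Cauchy
estimates, since $|P_l(0)|\geq l^l$. So (ii) fails, and the proof is complete.

\begin{rem}
Let $p=1$ and $K$ be one-sided. The same argument shows that $u\in\cB_K$ is zero
if its traces vanish near $x=0$ on a sequence of hyperplanes $t=t_\nu$ with
$0\neq t_\nu\to0$. Indeed, $\psi(t_\nu)=0$ for all large $\nu$, and again
$\psi\equiv0$.
\end{rem}

\section{Conclusion}\label{s7}

For a fixed system of convex wedges, the absence of opposite directions in
the dual cones is exactly what makes the sums of boundary values continuous
functionals on a test space. It is essential that the wedges be fixed. Already
for $n=1$, a linear form that is continuous on $\cO(U+i(0,r))$ for every $r>0$
has two disjoint convex carriers and hence vanishes. The union of these spaces
therefore has no Hausdorff locally convex topology for which all the
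inclusions are continuous. This is why Corollary~\ref{climit} is stated in terms
of convergence.

Two questions are left open here. When the cone $\Gamma_x$ varies with $x$,
Corollary~\ref{climit} gives a sufficient condition for the uniqueness of
limits, and we do not know the exact one. Also, Theorem~\ref{tcar} concerns
tubes only. For arbitrary convex domains in $\C^n$, a common nonzero functional
can exist only if their images under every nonzero complex linear form have a
common point. It would be interesting to know what must be added to this
condition to make it sufficient.

\appendix
\section{Proof of Lemma~\ref{lplane}}\label{app}

We use the Fourier transformation
$\hat\psi(\xi)=\int\psi(x)e^{-ix\cdot\xi}\,dx$, extended to tempered
distributions. The distribution $\hat\varphi$ is positively homogeneous of
degree $-n-1$ and smooth outside the origin
\cite[Theorems~7.1.16 and~7.1.18]{H1}. Since $\varphi$ is real and odd,
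$\hat\varphi$ is odd and purely imaginary. Hence, for
$\psi\in C_0^\infty(\R^n\setminus\{0\})$, polar coordinates give
\begin{equation}\label{A1}
\dv{\hat\varphi}{\psi}=\frac12\int_{\mathbb S}\hat\varphi(\omega)
\int_{\R}\psi(s\omega)\,\frac{\sgn s}{s^2}\,ds\,d\omega.
\end{equation}

The one-dimensional transform of $\log|t|$ is $-\pi/|s|$ for $s\neq0$. Therefore
$\hat k(s)=i\pi s^{-2}\sgn s$ for $s\neq0$. For $\omega\in\mathbb S$, the inversion
formula on the hyperplane $\omega^\perp$ gives
\[
\int_{\omega^\perp}\hat\psi(t\omega+\xi')\,d\xi'=
(2\pi)^{n-1}\int_\R\psi(s\omega)e^{-ist}\,ds.
\]
It follows that
\begin{equation}\label{A2}
\int_{\R^n}k(\omega\cdot\xi)\,\hat\psi(\xi)\,d\xi=
\frac{i(2\pi)^n}{2}\int_\R\psi(s\omega)\,\frac{\sgn s}{s^2}\,ds.
\end{equation}

Define the real function $g=-i(2\pi)^{-n}\hat\varphi|_{\mathbb S}$, and set
$\varphi_1(\xi)=\int_{\mathbb S}g(\omega)k(\omega\cdot\xi)\,d\omega$. By~\eqref{A1}
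and~\eqref{A2}, the Fourier transform of $\varphi-\varphi_1$ is supported at the
origin, so $\varphi-\varphi_1$ is a polynomial. This polynomial is real, odd, and
$O(|\xi|\log|\xi|)$ at infinity. Hence it equals $c\cdot\xi$ for some
$c\in\R^n$, which is the first equality in~\eqref{plane}. In particular,
$\varphi_1$ is homogeneous. On the other hand,
\[
\varphi_1(\lambda\xi)=\lambda\varphi_1(\xi)+
\lambda\log\lambda\int_{\mathbb S}g(\omega)\,\omega\cdot\xi\,d\omega,
\qquad\lambda>0.
\]
The last integral must therefore vanish for all $\xi$, which is the second
equality in~\eqref{plane}.\qed

\end{document}
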